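\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\def\cc{\mathbb C}
\def\eps{\varepsilon}
\def\db{\bar\partial}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\la{\langle}
\def\ra{\rangle}
\def\cI{\mathcal I}
\def\cL{\mathcal L}
\def\cE{\mathcal E}
\def\sub#1{\medskip\noindent{\slshape\sffamily #1}\par\smallskip}
\def\step#1{\medskip\noindent{\slshape\sffamily Step #1.}}

\title{The Blaschke Condition for Pairs of $J$-Holomorphic Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that the coincidence set of two bounded $J$-holomorphic discs need not
satisfy the Blaschke condition, which answers a question of Ivashkovich and
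Rosay. The condition becomes true after division by the square root of a
logarithm, and the exponent $1/2$ is sharp. In real dimension at least six the
failure is local and generic. In dimension four the Blaschke condition for
intersections with $J$-complex curves is equivalent to integrability.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two distinct bounded holomorphic functions in the unit disc $\Delta$ cannot agree
too often. Their boundary values differ almost everywhere, and the points
$\zeta_j$ where they coincide satisfy the Blaschke condition
$\sum(1-|\zeta_j|)<\infty$.

Ivashkovich and Rosay \cite{IR2} extended the first fact to mappings into an
almost complex manifold $(X,J)$. They obtained the second one when one of the
two mappings is constant, and left the general case as a problem (Note 2 of
their Introduction). We solve this problem here. All structures in this paper
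are $\mathcal C^\infty$.
\begin{itemize}
\item A $J$-holomorphic disc $u:\Delta\to X$ is called \emph{bounded} if
$\overline{u(\Delta)}$ is compact and has a neighborhood carrying a bounded, not
necessarily continuous, strictly $J$-plurisubharmonic ($J$-psh) function.
\end{itemize}
Every disc in a small neighborhood of a point is bounded. For $\gamma\ge0$
consider the condition
\begin{equation}\tag{$B_\gamma$}
\sum_j(1-|\zeta_j|)\Big(\log\frac{e}{1-|\zeta_j|}\Big)^{-\gamma}<+\infty ,
\end{equation}
so that $(B_0)$ is the Blaschke condition.

\begin{thm}\label{pos}
The coincidence set of two distinct bounded $J$-holomorphic discs satisfies
$(B_\gamma)$ for some $\gamma<\frac12$. In particular it always satisfies
$(B_{1/2})$.
\end{thm}

The logarithm cannot be removed. Let $J_0$ be the structure on $\cc^2$ whose
$(1,0)$-forms are spanned by $dz$ and $dw-\bar w\,d\bar z$. It was introduced by
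Rosay \cite{Ro}. Its discs are the pairs $(f,w)$ with $f$ holomorphic and
\begin{equation}\label{vekua}
\db w=\overline{f'}\,\bar w .
\end{equation}
Since (\ref{vekua}) implies $\partial\db w=|f'|^2w$, the function $|z|^2+|w|^2$
is strictly $J_0$-psh. So in this example ``bounded'' has its usual meaning.

\begin{thm}\label{sharp}
For every $\gamma<\frac12$ there are a bounded holomorphic function $f$ and a
bounded solution $w\not\equiv0$ of {\rm(\ref{vekua})} whose zeros violate
$(B_\gamma)$. These zeros form the coincidence set of the bounded
$J_0$-holomorphic discs $(f,w)$ and $(f,0)$.
\end{thm}

The failure is governed by the Nijenhuis tensor $N_J$. Its value at a point
belongs to the space $\mathcal N$ of skew maps $\cc^n\times\cc^n\to\cc^n$ that
are antilinear in each argument, where $2n=\dim_{\mathbb R}X$.

\begin{thm}\label{gen}
For $n\ge3$ there is an open set $\mathcal N_0\subset\mathcal N$ of full measure
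with the following property. If $N_J(p)\in\mathcal N_0$, then every neighborhood
of $p$ contains two distinct $J$-holomorphic discs whose coincidence set
violates the Blaschke condition.

On the other hand, if $N_J$ is totally skew-symmetric for some Hermitian metric,
for example if $X$ is nearly K\"ahler, then the coincidence set of any two
distinct bounded discs satisfies the Blaschke condition.
\end{thm}

Say that a $J$-complex submanifold $V$ has the \emph{Blaschke property} at
$p\in V$ if $u^{-1}(V)$ satisfies $(B_0)$ for every $J$-holomorphic disc $u$
that lies in a sufficiently small neighborhood of $p$ and is not contained in
$V$.

\begin{thm}\label{four}
An almost complex structure on a four-manifold is integrable if and only if
every germ of a non-singular $J$-complex curve has the Blaschke property.
\end{thm}

All four theorems come from results on the intersections of a disc with a
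$J$-complex submanifold of any codimension, see Theorems \ref{upper} and
\ref{lower}.

\medskip\noindent{\slshape\sffamily Notes.} 1) By the work of Rosay and
Elkhadhra, $J$-complex submanifolds are locally poles of $J$-psh functions of
$\log\log$ type, see \cite{Ro,E}. Rosay \cite{Ro} showed that logarithmic poles
exist along a curve on which $N_J$ vanishes, but not along $\{w=0\}$ in
$(\cc^2,J_0)$. This rules out the classical proof of the Blaschke condition
(\cite{IR2}, \S4.2), without deciding whether the condition holds. The negative
term that he isolated in the Levi form also drives our construction.

\smallskip\noindent 2) Duval \cite{Du} proved a Poincar\'e--Lelong formula for
$J$-complex hypersurfaces whose error is the differential of a bounded form. It
is applied to entire curves in \cite{Du,HC}. Lemma \ref{PL} is a version of it
in any codimension. We combine it with the exponent trick of Diederich and
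Forn\ae ss \cite{DF}.

\smallskip\noindent 3) The idea of building a disc by repeatedly attaching
small discs along its boundary goes back to Poletsky \cite{P} and
Bu--Schachermayer \cite{BS}. For almost complex versions see \cite{CST,DK,BK}.
We need a quantitative version that preserves zeros and whose errors are small
compared with the distance to $V$. It is proved in Section 3.

\section{The Weighted Blaschke Condition}

\sub{2.1. Normal Nijenhuis operators}

Let $V$ be a closed $J$-complex submanifold of $X$ of positive codimension, with
normal bundle $E=TX|_V/TV$. Our convention is
$N_J(v,\xi)=[Jv,J\xi]-J[Jv,\xi]-J[v,J\xi]-[v,\xi]$. For $v\in T_pV$ define
\[
A_v:E_p\to E_p,\qquad A_v\xi=\tfrac14N_J(v,\xi)\ \bmod T_pV .
\]
This expression is antilinear in $v$ and in $\xi$. Put
$\Lambda(r)=\log\frac e{1-r}$.

\begin{thm}\label{upper}
Let $u$ be a bounded $J$-holomorphic disc not contained in $V$, and let
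$\zeta_j$ be the points of $u^{-1}(V)$, repeated according to multiplicity.

\noindent{\rm(a)} There are $\gamma<\frac12$ and $C$ such that
$\sum_{|\zeta_j|<r}(1-|\zeta_j|)\le C\Lambda(r)^\gamma$ for $r<1$. Any given
$\gamma>0$ will do for the discs in a small enough neighborhood of a point.

\noindent{\rm(b)} If $E$ has a Hermitian metric for which
$\re\la A_v\xi,\xi\ra\equiv0$, then $(B_0)$ holds.

\noindent{\rm(c)} If $\int_\Delta|\nabla u|<\infty$, for instance if $u$ has
finite area, then $(B_0)$ holds.
\end{thm}

Fix Hermitian metrics on $X$ and $E$, and pull $E$ back to a tubular
neighborhood of $V$. The tautological section $s$ vanishes exactly on $V$, and
its derivative along $V$ is the complex linear projection $TX\to E$. So for a
unitary connection $\nabla$ the $(0,1)$-part $\nabla''s$ vanishes on $V$. Hence
$\nabla''s=\alpha s+\beta s$, where $\alpha$ and $\beta$ are smooth
$(0,1)$-forms with values in the linear, respectively antilinear, endomorphisms
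of $E$.

Every $(1,0)$-form $\vartheta$ satisfies
$(d\vartheta)^{0,2}=\frac14\vartheta\circ N_J$. For
$\vartheta=\nabla s-\alpha s-\beta s$ and $v\in TV$ we have
$d^\nabla\vartheta(v,\xi)=\alpha_v\xi+\beta_v\xi$. Therefore
\begin{equation}\label{betaA}
\beta_v=A_v\qquad\text{for }v\in TV .
\end{equation}
Passing to the unitary connection $\nabla-\alpha+\alpha^*$, we may assume that
$\nabla''s=\beta s$.

\sub{2.2. A Poincar\'e--Lelong inequality}

We write $d^c\psi(v)=-d\psi(Jv)$ and $|d\psi|_v^2=d\psi(v)^2+d\psi(Jv)^2$.

\begin{lem}\label{PL}
Let $K\subset X$ be compact. There are a smooth function $\psi$ and a smooth
$1$-form $\eta$ on $X\setminus V$, with $\psi=\log|s|$ near $V\cap K$, and a
constant $C_1$, such that on $K\setminus V$ we have $|\eta|\le C_1$ and
\begin{equation}\label{PLineq}
(dd^c\psi+\chi\,d\eta)(v,Jv)\ge-C_1|v|^2-C_1(1-\chi)|v|\,|d\psi|_v
\qquad(0\le\chi\le1).
\end{equation}
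Under the hypothesis of {\rm(b)} there is a function $\psi$, equal to
$\log|s|+C|s|$ near $V\cap K$, with $dd^c\psi(v,Jv)\ge-C_1|v|^2$ on
$K\setminus V$.
\end{lem}

\begin{proof}
It suffices to work near $V\cap K$ and then to multiply by a cut-off function.
Put $\psi=\log|s|$ and $e=s/|s|$, and write $\nabla e=i\theta e+\nu$ with
$\theta$ real and $\nu\perp e$. Then $\nabla s/|s|=(d\psi+i\theta)e+\nu$.
Comparing the $(0,1)$-part with $\beta e$ gives
\[
\theta=d^c\psi+\eta,\qquad \eta:=2\im\la\beta e,e\ra,\qquad |\nu''(v)|\le C|v|.
\]
Let $\sigma=|\nu'(v)|$, where $\nu'$ is the $(1,0)$-part, and let
$\Theta=|v|+|d\psi|_v+\sigma$. The values of $\nabla e$ and $\nabla s/|s|$ on
$v$ and $Jv$ are $O(\Theta)$. Put
$B_v(\xi,\xi')=\la\beta_v\xi,\xi'\ra+\la\beta_v\xi',\xi\ra$. Differentiating
$i\theta=\la\nabla e,e\ra$ and $\eta$, we get
\begin{align*}
d\theta(v,Jv)&=2\im\la\nu(Jv),\nu(v)\ra+O(|v|^2)=2\sigma^2+O(|v|^2),\\
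d\eta(v,Jv)&=2\im\big(B_{Jv}(e,\nabla_ve)-B_v(e,\nabla_{Jv}e)\big)+O(|v|^2).
\end{align*}
So $|d\eta(v,Jv)|\le C|v|\Theta$. As
$dd^c\psi+\chi d\eta=d\theta-(1-\chi)d\eta$ and
$2\sigma^2-C|v|\sigma\ge-C'|v|^2$, this proves (\ref{PLineq}).

In case (b), (\ref{betaA}) and polarization give $B_v=0$ for $v\in TV$. Hence
for every $v$ we have $|B_v|\le C(|s||v|+|\nabla_vs|)\le C|s|\Theta$, and
likewise for $Jv$. Near $V$ it follows that
$dd^c\psi(v,Jv)\ge-C|v|^2-C'|s||d\psi|_v^2$. Since
$dd^ce^\psi(v,Jv)=|s|\big(dd^c\psi(v,Jv)+|d\psi|_v^2\big)$, the function
$\psi+2C'e^\psi$ has the required property where $2C'|s|\le1$. (This last
correction is Chirka's, see \cite{IR1}, Lemma 1.4.)
\end{proof}

\sub{2.3. Proof of Theorem \ref{upper}}

We denote the Laplacian by $\triangle$ and put
$|\nabla u|=|\partial u/\partial x|$. We may assume that $u$ is not constant
and, after an automorphism of $\Delta$, that $u(0)\notin V$. Apply Lemma
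\ref{PL} to a compact set $K\supset u(\Delta)$. Set $\varphi=C_2-\psi\circ u$,
where $C_2$ is large and in particular $\varphi\ge1$.

\step1 \emph{Preliminaries.} In a local frame $w=s\circ u$ satisfies
$|\db w|\le C|w|$. By the Carleman similarity principle (\cite{MS}, \S2.3), $w$
is locally a holomorphic vector multiplied by a continuous invertible matrix.
As $\Delta$ is connected, the zeros are isolated and of finite order. At a zero
of order $m$ the leading Taylor term is killed by $\db$, so
$w=c(\zeta-\zeta_j)^m+O(|\zeta-\zeta_j|^{m+1})$ with $c\ne0$. Thus the gradient
of $\varphi+m\log|\zeta-\zeta_j|$ and the form $u^*\eta$ are bounded near
$\zeta_j$, and their derivatives are $O(|\zeta-\zeta_j|^{-1})$. Consequently
the distribution $d(u^*\eta)$ is locally integrable, and $-\triangle\varphi$ is
the sum of $2\pi\sum\delta_{\zeta_j}$ and a locally integrable function.

Let $\rho$ be a bounded strictly $J$-psh function near $\overline{u(\Delta)}$.
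Locally it stays $J$-psh after subtraction of a small smooth strictly $J$-psh
function. So $\triangle(\rho\circ u)\ge c|\nabla u|^2$ with $c>0$. By the Riesz
decomposition, the Green potential $g$ of $|\nabla u|^2$ satisfies
\[
\triangle g=-|\nabla u|^2,\qquad 0\le g\le M:=c^{-1}\operatorname{osc}(\rho\circ u).
\]

\step2 \emph{A superharmonic function.} Choose $\gamma\in(0,\frac12)$ such that
\begin{equation}\label{gamma}
(1-2\gamma)\,C_1^2M<\gamma^2 .
\end{equation}
This holds for $\gamma$ close to $\frac12$. It also holds for a given $\gamma>0$
if $u$ lies in a small coordinate ball, because with $K$ fixed and $\rho=|x|^2$
the constant $M$ is then small. Put $q=1-2\gamma$ and
$\Phi=\varphi^q(M+g)^\gamma$. Let $a=\nabla\log\varphi$ and
$b=\nabla\log(M+g)$. We have
$|qa+\gamma b|^2\le(1-\gamma)(q|a|^2+\gamma|b|^2)$. So (\ref{PLineq}) with
$\chi=0$ gives, off the points $\zeta_j$,
\begin{align*}
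\frac{\triangle\Phi}\Phi
&\le q\frac{\triangle\varphi}{\varphi}-\frac{\gamma|\nabla u|^2}{2M}-q\gamma|a|^2\\
&\le\Big(\frac{qC_1}\varphi+\frac{qC_1^2}{2\gamma}-\frac\gamma{2M}\Big)|\nabla u|^2
-\frac{q\gamma}2|a|^2\le-c\,(|\nabla u|^2+|a|^2),
\end{align*}
provided $C_2$ is large. As $\Phi$ tends to $+\infty$ at the $\zeta_j$, it is a
positive superharmonic function on $\Delta$. Its circle means and the Green
potential of $-\triangle\Phi$ at $0$ are at most $\Phi(0)$. Hence
\begin{equation}\label{DF}
\int_0^{2\pi}\!\varphi^q(re^{it})\,dt\le C,\qquad
\int_\Delta\varphi^q\Big(|\nabla u|^2+\frac{|\nabla\varphi|^2}{\varphi^2}\Big)
\log\frac1{|\zeta|}\le C .
\end{equation}

\step3 \emph{Jensen's formula.} Let $G_r=\log^+(r/|\zeta|)$ and
$\mathsf N(r)=\sum G_r(\zeta_j)$. For $L\ge1$ put
$\chi=\min(1,(\varphi/L-1)^+)$. Pull back (\ref{PLineq}) with this $\chi$ and
integrate against $G_r$. Use $-\int G_r\triangle\varphi\le2\pi\varphi(0)$, and
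integrate the term $G_r\chi\,d(u^*\eta)$ by parts. The result is
\begin{equation}\label{jensen}
\mathsf N(r)\le C+C\int_{\{\frac12<|\zeta|<r,\ \varphi>L\}}|\nabla u|
+C\int_{\{\varphi<2L\}}|\nabla u||\nabla\varphi|\log\frac1{|\zeta|}.
\end{equation}
By (\ref{DF}) the last integral is at most $CL^{1-q}$. By (\ref{DF}) and the
Cauchy--Schwarz inequality the first one is at most
\[
L^{-q}\int_{\frac12<|\zeta|<r}\varphi^q|\nabla u|
\le CL^{-q}\Big(\int_{\frac12<|\zeta|<r}\frac{\varphi^q}{1-|\zeta|}\Big)^{1/2}
\le CL^{-q}\Lambda(r)^{1/2}.
\]
Taking $L=\Lambda(r)^{1/2}$ we get $\mathsf N(r)\le C\Lambda(r)^\gamma$. This
proves (a), because
$\sum_{|\zeta_j|<r}(1-|\zeta_j|)\le2\mathsf N(\frac{1+r}2)$.

With $\chi\equiv1$ the same argument gives
$\mathsf N(r)\le C+C\int_{|\zeta|<r}|\nabla u|$, whence (c). For (b) use the
second function of Lemma \ref{PL}; both integrals in (\ref{jensen}) are then
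absent. \qed

\medskip\noindent{\slshape\sffamily Note.} In \cite{IR2} the function $\rho$ is
allowed to be unbounded below. If $\rho\circ u\not\equiv-\infty$, we still have
$\int(1-|\zeta|)|\nabla u|^2<\infty$. The estimate with $\chi\equiv1$ and the
Cauchy--Schwarz inequality then give the bound in (a) with $\gamma=\frac12$.

\section{Gluing Infinitely Many Discs}

\sub{3.1. The equation and the norms}

Write $x=(z,w)\in\cc^d\times\cc^{n-d}$, and denote these two components of any
vector or map $Y$ by $Y^\top$ and $Y^\perp$. In this section $J$-holomorphic
maps are the solutions of
\begin{equation}\label{CR}
\db u=P(u)\,\overline{\partial u}.
\end{equation}
Here $P$ is a smooth matrix function on $\cc^n$ with bounded derivatives, and
$|P|\le\eps_0$ for a small $\eps_0\le\frac12$ depending only on $n$. We assume
that the last $n-d$ rows of $P$ vanish on $V=\{w=0\}$. Thus
\begin{equation}\label{struct}
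\begin{gathered}
|P^\perp(x)|\le C|x^\perp|,\\
|P^\perp(x)-P^\perp(\tilde x)|\le C|x^\perp-\tilde x^\perp|+C|x^\perp||x-\tilde x|.
\end{gathered}
\end{equation}

We work on $H=\{\im\zeta\ge0\}$. For $a>0$ let $t=t_a(\zeta)=1+\im\zeta/a$. Let
$Q_a(\zeta)\subset H$ be the square of side $at$ whose lower, horizontal side
has midpoint $\zeta$. Put
\[
[f]_a(\zeta)=(at)^{1/2}\|f\|_{L^4(Q_a(\zeta))},\qquad
\la\xi\ra_a=|\xi|+[\nabla\xi]_a .
\]
Inclusion of the squares gives
\begin{equation}\label{scale}
[f]_{a'}(\zeta)\le\Big(\frac{\im\zeta+a'}{\im\zeta+a}\Big)^{1/2}[f]_a(\zeta)
\qquad(a'\le a).
\end{equation}
A \emph{weight} is a function $m>0$ on $H$ such that
$m(\zeta')\le m(\zeta)\big(1+\frac{|\zeta'-\zeta|}{\im\zeta+a}\big)$. On
$Q_a(\zeta)$ we have $m\le3m(\zeta)$ and $t(\zeta)\le t\le2t(\zeta)$. The next
lemma is proved in the Appendix.

\begin{lem}\label{lin}
There are constants $C_0$ and $D\in\mathbb N$, depending only on $n$, with the
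following property. Let $Z\subset H$ be a finite set whose distinct points
satisfy $|\zeta-\zeta'|\ge D(a+\min(\im\zeta,\im\zeta'))$. Then there is a
linear operator $(f,c)\mapsto\xi$, acting componentwise, with $\db\xi=f$ on $H$
and $\xi=c$ on $Z$, such that for every weight $m$
\[
[f]_a\le mt^{-2}\ \text{on }H,\quad |c|\le mt^{-2}\ \text{on }Z
\quad\Longrightarrow\quad\la\xi\ra_a\le C_0mt^{-2}\ \text{on }H.
\]
\end{lem}

\sub{3.2. The gluing statement}

Let $k_0$ be large. For $k\ge k_0$ define
\[
d_{k_0}=1,\qquad d_{k+1}=k^{-12}d_k,\qquad a_k=k^{-6}d_k/2\pi .
\]
Divide $[0,1)$ into intervals $I=[c_I,c_I+d_k)$, said to be of generation $k$.
Each has $k^{12}$ children $I'$ of generation $k+1$. The numbers
$\tau_{I'}=\exp(ic_{I'}/a_k)$ attached to the children of $I$ run through the
roots of unity of order $k^6$, each occurring equally often. Let $I^\circ$ be
the closed interval obtained by removing a piece of length $k^{-3}d_k$ from each
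end of $I$. A child contained in $I^\circ$ is called \emph{central}.

Zeros will be created in the generations belonging to
\[
S=\{\lfloor j^2\log j\rfloor:\ j\ge2\}.
\]
Fix $K\ge1$. A $J$-holomorphic disc $G\in\mathcal C^1(\bar\Delta)$ with center
$G(0)=(z,W)$, $0<|W|\le1$, is called \emph{$k$-admissible} if
\[
|\nabla G|\le Kk^{-1/2},\qquad|\nabla G^\perp|\le K|W|,\qquad
|G^\perp|\ge|W|/K\ \text{ on }\partial\Delta,
\]
and if moreover $G^\perp(\frac12)=0$ when $k\in S$. Given a point
$x_I=(z_I,W_I)$ with $W_I\ne0$, we use the norm
$|Y|_I=|Y^\top|+|Y^\perp|/|W_I|$.

\begin{prop}\label{glue}
There is $C=C(P,K)$ such that for all large $k_0$ the following recursion can
be performed. Start with the family $\cI_{k_0}=\{[0,1)\}$ and any point
$x_{[0,1)}\notin V$. At step $k$, choose for each $I\in\cI_k$ any
$k$-admissible disc $G_I$ centered at $x_I$. The central children $I'$ of these
intervals then receive points $x_{I'}$ with
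\begin{equation}\label{next}
|x_{I'}-G_I(\tau_{I'})|_I\le Ck^{-2}.
\end{equation}
After that, choose as $\cI_{k+1}$ any subfamily of these children.

If the recursion is continued for all $k$, there is a $J$-holomorphic map $u$
of the open upper half-plane such that:

\noindent{\rm(a)} $u^\perp\not\equiv0$, and the image of $u$ is within distance
$Ck_0^{-1/2}$ of $\{x_I:I\in\bigcup\cI_k\}$;

\noindent{\rm(b)} for $k\in S$, $k\ge k_0$, the map $u^\perp$ has at least
$|\cI_k|/(Ca_k)$ zeros on $[0,1]+ia_k\log2$, where $|\cI_k|$ is the total
length of the intervals of $\cI_k$.
\end{prop}

\begin{proof}
Constants below do not depend on $k$, on $k_0$ or on the choices. Let $Z_k$ be
the set of points $y+ia_j\log2$, where $j\in S$, $k_0\le j<k$, and
$y\in2\pi Da_j\mathbb Z$ lies in $I^\circ$ for some $I\in\cI_j$. For large
$k_0$ the set $Z_{k+1}$ satisfies the hypothesis of Lemma \ref{lin} with
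$a=a_k$. For $I$ of generation $k$ put
\[
\mu_I(\zeta)=1+|\zeta-c_I|/d_k,\qquad
\la\xi\ra_{a,I}=\la\xi^\top\ra_a+\la\xi^\perp\ra_a/|W_I| .
\]
Starting from the constant map $u_{k_0}=x_{[0,1)}$, we construct solutions
$u_k\in W^{1,4}_{loc}(H)$ of (\ref{CR}) such that $u_k^\perp=0$ on $Z_k$ and,
with $x_I=u_k(c_I)$,
\begin{align}
\la u_k-x_I\ra_{d_k,I}&\le k^{-2}\mu_I\quad\text{on }H,\text{ for all }I\in\cI_k,
\label{ind1}\\
\la u_{j+1}-u_j\ra_{a_j}&\le Cj^{-1/2}t_{a_j}^{-2}\quad\text{for }k_0\le j<k.
\label{ind2}
\end{align}
Suppose that $u_k$ is given, and write $a=a_k$, $t=t_a$. Let $m$ stand for any
of the functions $|W_{I_0}|\mu_{I_0}$, $I_0\in\cI_k$. They are weights, because
$d_k+|\zeta-c_{I_0}|\ge a+\im\zeta$.

\step1 \emph{An approximate solution.} Take smooth $\chi_I$ with support in $I$,
$0\le\chi_I\le1$, $\chi_I=1$ on $I^\circ$ and $|\chi_I'|\le Ck^3/d_k$. Put
\[
h_I(\zeta)=\chi_I(\re\zeta)e^{i\zeta/a},\qquad g_I=G_I\circ h_I,\qquad
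U=u_k+\sum_{I\in\cI_k}(g_I-x_I).
\]
The error $\cE=\db U-P(U)\overline{\partial U}$ vanishes outside the vertical
strips over the intervals $I\in\cI_k$. Over $I$ it equals
\[
\big(P(u_k)-P(U)\big)\overline{\partial u_k}
+\big(P(g_I)-P(U)\big)\overline{\partial g_I}
+\big(\partial G_I-P(G_I)\overline{\db G_I}\big)(h_I)\,\db h_I .
\]
In that strip $a|\db h_I|\le Ck^{-3}e^{-t}$, and $|u_k-x_I|_I\le Ck^{-2}t$ by
(\ref{ind1}). Also
\[
|g_I-x_I|+a|\nabla g_I|\le Ck^{-1/2}e^{-t},\qquad
|g_I-x_I|_I+a|\nabla g_I|_I\le Ce^{-t}.
\]
With (\ref{struct}) this yields
$|\cE|_I\le Cte^{-t}\big(|\nabla u_k|+k^{-2}/a\big)$.

If $Q_a(\zeta)$ meets the strip over $I$, then
$|\zeta-c_I|\le C(d_k+\im\zeta)$. So (\ref{ind1}) and (\ref{scale}) give
$[\nabla u_k]_a(\zeta)\le Ck^{-2}t$ and
\[
|W_I|=|u_k^\perp(c_I)|\le2m(c_I)\le Cm(\zeta).
\]
Therefore, on all of $H$,
\begin{align}
[\cE]_a&\le Ck^{-2}t^{-2},& [\cE^\perp]_a&\le Ck^{-2}mt^{-2},\label{err}\\
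\la U-u_k\ra_a&\le Ck^{-1/2}t^{-2},& \la U^\perp-u_k^\perp\ra_a&\le Cmt^{-2}.
\label{incr}
\end{align}
In particular $|U^\perp|\le Cm$. Moreover
\begin{equation}\label{onZ}
|U^\perp|\le Ck^{-2}\min(1,m)\,t^{-2}\quad\text{on }Z_{k+1}.
\end{equation}
Indeed, at a point of $Z_{k+1}\setminus Z_k$ we have $h_I=\frac12$, so
$U^\perp=u_k^\perp-W_I$. At a point of $Z_k$ we have $u_k^\perp=0$ and $t\ge k$,
so that $e^{-t}\le Ck^{-2}t^{-2}$.

Finally, (\ref{scale}), (\ref{ind2}) and (\ref{incr}) give
\begin{equation}\label{small}
[\nabla U]_a\le Ck_0^{-1/2}\sum_{j\le k}
\min\big((at/a_j)^{1/2},(a_j/at)^2\big)\le Ck_0^{-1/2},
\end{equation}
because $a_{j+1}\le a_j/2$.

\step2 \emph{The correction.} Let $\xi=\xi(f)$ be given by Lemma \ref{lin} with
$Z=Z_{k+1}$ and $c=(0,-U^\perp)$. The map $u_{k+1}=U+\xi$ solves (\ref{CR}) if
\begin{equation}\label{fix}
f=-\cE+\big(P(U+\xi)-P(U)\big)\overline{\partial(U+\xi)}
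+P(U)\overline{\partial\xi}.
\end{equation}
Use the norm $\sup t^2[f]_a$. By (\ref{err}), (\ref{onZ}) and (\ref{small}),
the right hand side has norm at most $C'k^{-2}$ at $f=0$. On the ball of radius
$2C'k^{-2}$ its Lipschitz constant is at most
$C_0(\eps_0+Ck_0^{-1/2})\le\frac12$. So (\ref{fix}) has a solution in that
ball.

The number $B=\sup t^2[f^\perp]_a/m$ is finite, since $m$ is bounded below. By
(\ref{fix}) and (\ref{struct}),
\[
|f^\perp|\le|\cE^\perp|+C\big(|\xi^\perp|+m|\xi|\big)|\nabla(U+\xi)|+Cm|\nabla\xi| .
\]
Lemma \ref{lin} with the weight $m$ now gives
$B\le Ck^{-2}+Ck_0^{-1/2}B$. Hence
\begin{equation}\label{xi}
\la\xi\ra_a\le Ck^{-2}t^{-2},\qquad\la\xi^\perp\ra_a\le Ck^{-2}mt^{-2}.
\end{equation}
For large $k_0$ we obtain (\ref{ind2}) for $j=k$, with the constant of
(\ref{incr}) plus one. By construction $u_{k+1}^\perp=0$ on $Z_{k+1}$. For a
central child put $x_{I'}=u_{k+1}(c_{I'})$. Then (\ref{next}) follows from
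(\ref{ind1}) and (\ref{xi}).

\step3 \emph{Proof of {\rm(\ref{ind1})} for a central child $I'$ of $I$.} By
(\ref{next}), $|W_{I'}|\ge|W_I|/2K$. So (\ref{ind1}), (\ref{incr}) and
(\ref{xi}) give $\la u_{k+1}-x_{I'}\ra_{a,I'}\le C\mu_I$. Let
$\varrho=|\zeta-c_{I'}|$ and note that $d_{k+1}/a=2\pi k^{-6}$. If
$\varrho\ge a/2$, then $\mu_I\le Ck^{-6}\mu_{I'}$. If $\varrho<a/2$, then
Morrey's inequality on $Q_a(c_{I'})$ and (\ref{scale}) give
\[
\la u_{k+1}-x_{I'}\ra_{d_{k+1},I'}\le
C\Big(\frac{\varrho+d_{k+1}}a\Big)^{1/2}\le Ck^{-3}\mu_{I'} .
\]
In both cases we get the bound $(k+1)^{-2}\mu_{I'}$ for large $k_0$. The
induction is complete.

\step4 \emph{The limit.} By (\ref{ind2}) the maps $u_k$ converge in
$W^{1,4}_{loc}$ of the open half-plane. The limit $u$ solves (\ref{CR}) and is
therefore smooth. As $u^\perp=0$ on every $Z_k$, (b) holds. Again by
(\ref{ind2}), $u(iy)\to x_{[0,1)}\notin V$ as $y\to\infty$.

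Given $\zeta$, let $j$ be the last generation in which $\im\zeta\le d_j$ and
$\re\zeta$ belongs to some $I\in\cI_j$. Then
$|u_{j+1}(\zeta)-x_I|\le Cj^{-1/2}$. For $k>j$ either $U(\zeta)=u_k(\zeta)$ or
$t\ge k^6$, so $|u_{k+1}(\zeta)-u_k(\zeta)|\le Ck^{-2}$. If there is no such
$j$, this last estimate holds for all $k$. Summation proves (a).
\end{proof}

\section{Discs That Violate the Blaschke Condition}

\sub{4.1. Contracting points}

\begin{defi}\rm
Let $\Gamma_p\subset GL_{\mathbb R}(E_p)$ be the group generated by the
operators $\exp A_v$, $v\in T_pV$. We say that $V$ is \emph{contracting} at $p$
if every orbit of $\Gamma_p$ has $0$ in its closure.
\end{defi}

\begin{thm}\label{lower}
If $V$ is contracting at $p$, then every neighborhood of $p$ contains a
$J$-holomorphic disc $u$, not contained in $V$, such that $u^{-1}(V)$ violates
$(B_\gamma)$ for some $\gamma>0$.
\end{thm}

We prove this together with Theorem \ref{sharp}. The plan is to make
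$-\log|W_I|$ perform, along the generations, a random walk with a drift of
order $k^{-1/2}$. Without the drift it would stay positive up to time $k$ with
probability about $k^{-1/2}$. The drift lowers this exponent, as in the square
root boundary problem of \cite{Br}, and this leaves room for too many zeros.

We treat two situations.

\smallskip\noindent(L) \emph{The local case.} Take coordinates $x=(z,w)$
centered at $p$, where $w$ represents $s$ in a frame of $E$ and $dz$ is of type
$(1,0)$ at $p$. The $(1,0)$-forms are spanned by $dx-P\,d\bar x$, with $P(0)=0$
and $P^\perp(z,0)=0$. After multiplication by a cut-off function, $P$ is as in
\S3.1. Let $R<1$ be so small that the ball of radius $2R$ lies in the given
neighborhood and $P$ is unchanged on it. Put $R_*=R$.

\smallskip\noindent(M) \emph{The model $J_0$.} Here $V=\{w=0\}$, $P^\top=0$ and
$P^\perp=(\chi(w)\bar w,0)$, where $\chi=1$ near $0$ and $\chi$ has small
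support. We have $A_v\xi=\bar v\bar\xi$, so $V$ is contracting. The radius $R$
is arbitrary, and we put $R_*=0$.

\smallskip
The computation that gave (\ref{betaA}), applied at $0$ to
$dw-P^\perp d\bar x$, shows that
\begin{equation}\label{taylor}
P^\perp(x)\overline{(v,0)}=\alpha_vw+A_vw+O(|x||w||v|),\qquad v\in\cc^d .
\end{equation}
Here $A_v$ is taken at the origin, and $\alpha_vw$ is antilinear in $v$ and
linear in $w$. In case (M) the error term is absent for small $w$.

\sub{4.2. Elementary discs}

For $v\in\cc^d$ with $|v|\le1$, let $v^1,\dots,v^d$ be the columns of
$(\mathrm{Id}-vv^*)^{1/2}$ and put
\[
f_v(\tau)=v\tau^4+\sum_{j=1}^dv^j\tau^{2j-1}.
\]
On the unit circle $f_v$ has mean $0$, has real covariance matrix
$\frac12\mathrm{Id}$, and is orthogonal to $\re\tau^2$.

\begin{lem}\label{disc}
Let $h(\tau)$ be $e^{\tau^2}$ or $(1-2\tau)e^{\tau^2}$. For small $b>0$,
$|z|\le R$, $0<|W|\le b^2$ and $|v|\le1$, there is a $J$-holomorphic disc $G$
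with $G(0)=(z,W)$ and $G^\perp(\frac12)=h(\frac12)W$, such that in
$\mathcal C^{1,1/2}(\bar\Delta)$
\begin{equation}\label{exp1}
G^\top=z+b(f_v+P_0\bar f_v)+O(b^2),\qquad G^\perp=hW+O(b|W|).
\end{equation}
Here $P_0$ is the upper left $d\times d$ block of $P(z,0)$. In case {\rm(M)},
$G^\top=z+bf_v$. If $h=e^{\tau^2}$, then
\begin{equation}\label{exp2}
\frac1{2\pi}\int_{\partial\Delta}\frac{G^\perp}h\,|d\tau|
=W+\kappa bA_vW+O\big((R_*+b)b|W|\big)
\end{equation}
with an absolute constant $\kappa>0$. The implied constants depend only on $P$.
\end{lem}

\begin{proof}
Let $T_0:\mathcal C^{1/2}\to\mathcal C^{1,1/2}$ be the Cauchy--Green operator
of $\Delta$, normalized as follows. From the first $d$ components subtract their
values at $0$. From the others subtract the holomorphic affine functions that
make them vanish at $0$ and $\frac12$. As $\eps_0$ is small, the contraction
principle solves
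\[
G=(z+bf_v,\,hW)+T_0\big(P(G)\overline{\partial G}\big)
\]
in a ball of radius $O(b)$ about the constant $(z,W)$. By (\ref{struct}),
$\|G^\perp-hW\|\le Cb\|G^\perp\|$, which gives the second formula of
(\ref{exp1}). In the first $d$ components $T_0\overline{f_v'}=\bar f_v$. So
$\tilde G=G^\top-z-b(f_v+P_0\bar f_v)$ satisfies
$\tilde G=T_0(P_0\overline{\partial\tilde G})+O(b^2)$, which gives the first
formula.

Let $h=e^{\tau^2}$. By (\ref{taylor}) and (\ref{exp1}),
\[
\db(G^\perp/h)=b\,\alpha_{f_v'}W+b\,e^{\bar\tau^2-\tau^2}A_{f_v'}W
+O\big((R_*+b)b|W|\big).
\]
By the Cauchy--Pompeiu formula, the mean in (\ref{exp2}) equals
$W+\frac1\pi\int_\Delta\tau^{-1}\db(G^\perp/h)$. The term with $\alpha$
contributes nothing, since $\int_\Delta\bar\tau^j/\tau=0$ for $j\ge0$. In the
term with $A$, the odd powers in $f_v$ produce odd integrands. What remains is
$\kappa bA_vW$, where
\[
\kappa=\frac4\pi\int_\Delta\frac{\bar\tau^3}\tau e^{\bar\tau^2-\tau^2}
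=2\sum_{j\ge0}\frac{(-1)^j}{j!\,(j+2)!\,(j+2)}>0 .\qedhere
\]
\end{proof}

\sub{4.3. Proof of Theorems \ref{lower} and \ref{sharp}}

Every element of $\Gamma_p$ is a product of operators $\exp(\kappa A_v)$ with
$|v|\le1$. So, by compactness of the unit sphere, there is an integer $N$ with
the following property. For every $\omega\ne0$ there is a function $v(s)$,
$s\ge0$, with $|v|\le1$, constant on each $[i,i+1)$ and zero for $s\ge N$, such
that
\begin{equation}\label{control}
|M(0)\omega|\le e^{-2}|\omega| .
\end{equation}
Here $M(s)$ is the solution operator of $\dot\xi=\kappa A_{v(s)}\xi$ from time
$s$ to time $N$. The operators $M(s)^{\pm1}$ are uniformly bounded.

Put $b_k=\eps k^{-1/2}$ and $s_k=\sum_{k_0\le j<k}b_j$. The parameters $R$ and
$\eps$ will be fixed at the end, and $k_0$ is chosen last. We run the recursion
of Proposition \ref{glue}, attaching to each interval two more quantities,
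$\sigma\in\cc\setminus\{0\}$ and $\ell\in\mathbb R$. Along a nested chain of
intervals we index everything by the generation, and we write $\tau_k$ for the
root of unity attached to the interval of generation $k+1$. Initially
$\sigma_{k_0}=1$ and $\ell_{k_0}=-\log|W_{k_0}|$. Put $\omega_k=W_k/\sigma_k$.

\step1 \emph{Choice of the discs.} Group the generations into blocks
$\{k:iN\le s_k<(i+1)N\}$. At the first generation $k$ of a block choose $v(s)$
satisfying (\ref{control}) for $\omega=\omega_k$, and keep it throughout the
block. For $k$ in the block put
\[
v_k=v(s_k-iN),\qquad M_k=M(s_k-iN),\qquad M_k^+=M(s_{k+1}-iN).
\]
Let $h_k=e^{\tau^2}$ for $k\notin S$ and $h_k=(1-2\tau)e^{\tau^2}$ for
$k\in S$. Let $G_k$ be the disc of Lemma \ref{disc} centered at $(z_k,W_k)$,
with
\[
h=h_k,\qquad b=b_k,\qquad v=(\bar\sigma_k/\sigma_k)\,v_k .
\]
It exists as long as $|z_k|\le R$ and $|W_k|\le b_k^2$, which Step 3 will
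ensure. It is $k$-admissible with $K=K(P,\eps)$. Set
$\sigma_{k+1}=\sigma_kh_k(\tau_k)$.

The phase of $v$ is chosen so that $A_vW_k=\sigma_kA_{v_k}\omega_k$. Thus
$\omega^*=G_k^\perp/(\sigma_kh_k)$ equals $\omega_k+O(b_k|\omega_k|)$ on the
circle, and for $k\notin S$ its mean is
\[
(\mathrm{Id}+\kappa b_kA_{v_k})\omega_k+O\big((R_*+b_k)b_k|\omega_k|\big).
\]
By (\ref{next}), $\omega_{k+1}=\omega^*(\tau_k)+O(k^{-2}|\omega_k|)$. Write
\[
\log|M_k^+\omega^*(\tau)|-\log|M_k\omega_k|=y_k+Y_k(\tau),
\]
where $y_k$ is the average over the roots of unity of order $k^6$. Both $y_k$
and $Y_k$ are $O(b_k)$. If $v(s)$ has no jump during the step, then
$M_k^+(\mathrm{Id}+\kappa b_kA_{v_k})=M_k+O(b_k^2)$. If also $k\notin S$, then
linearizing the logarithm gives
\[
|y_k|\le C_3R_*b_k+O(b_k^2+k^{-6}),
\]
with $C_3$ depending only on $P$ and $N$.

A block starting at $k$ has $O(\sqrt k)$ generations. So it contains at most
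one element of $S$, and it contains at most $N$ jumps. In case (L) we require
$R$ to satisfy $C_3(N+1)R\le\frac12$. Then, by (\ref{control}) and for large
$k_0$, the increment of $\log|\omega_k|$ over a complete block is at most
$-1+\sum Y_k(\tau_k)$. Over a part of a block it is at most
$C+\sum Y_k(\tau_k)$. Also $\log|h_k(\tau)|$ equals $\re\tau^2$ for $k\notin S$,
and exceeds it by at most $\log3$ for $k\in S$. Hence, if we define
\begin{equation}\label{ell}
\ell_{k+1}=\ell_k+b_k/N-\re\tau_k^2-Y_k(\tau_k),
\end{equation}
we obtain, uniformly in $k_0$ and in the chain,
\begin{equation}\label{W}
\log|W_k|\le-\ell_k+C+C\,\#(S\cap[1,k])=-\ell_k+o(\sqrt k).
\end{equation}

\step2 \emph{A test function.} Put $\lambda_k=\ell_k\sqrt{2/k}$ and
$\mu=2\sqrt2\,\eps/N$. For bounded $\lambda_k$, (\ref{ell}) reads
\[
\lambda_{k+1}-\lambda_k=-\sqrt{2/k}\,\big(\re\tau_k^2+Y_k(\tau_k)\big)
+\frac{\mu-\lambda_k}{2k}+O(k^{-3/2}).
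\]
Let $F(\lambda,z)$ be smooth. By Taylor's formula and (\ref{exp1}), the average
of $F(\lambda_{k+1},G_k^\top(\tau_k))$ over all values of $\tau_k$ is
\begin{equation}\label{generator}
\big(F+k^{-1}\cL F\big)(\lambda_k,z_k)+O(k^{-3/2}),\qquad
\cL=\cL_1+\eps^2\cL_2 .
\end{equation}
Here $\cL_1=\frac12\partial_\lambda^2+\frac12(\mu-\lambda)\partial_\lambda$.
The operator $\cL_2$ acts in $z$ and depends on the interval. Its principal
part is half the covariance of $f_v+P_0\bar f_v$, so it is uniformly elliptic.
Its first order part is bounded in terms of $P$, and vanishes in case (M).
There are no mixed derivatives, because $f_v$ is orthogonal to $\re\tau^2$.

We claim the following. With $C_4$ independent of $\eps$ and $R$, put
\begin{equation}\label{delta}
\delta=\frac1{2+\mu}+C_4\frac{\eps^2}{R^2}.
\end{equation}
Then there are $0<\lambda_-<\lambda_+$, $c_0>0$ and a smooth function $F$ on
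$\Omega=(\lambda_-,\lambda_+)\times\{|z|<R\}$, positive somewhere, such that
$\{F\ge0\}$ is compact and, for all the above operators,
\begin{equation}\label{test}
\cL F+\delta F\ge c_0\quad\text{on }\{F\ge0\}.
\end{equation}

The operator $\cL_1$ is symmetric for the density
$\varpi=e^{-(\lambda-\mu)^2/2}$. Integrating by parts on $(0,\infty)$ gives
\[
\int\lambda^2\varpi=\int\varpi+\mu\int\lambda\varpi>\Big(1+\frac\mu2\Big)\int\varpi .
\]
The inequality holds because $\int\lambda\varpi/\int\varpi$ increases with
$\mu$ and equals $\sqrt{2/\pi}$ at $\mu=0$. So the Rayleigh quotient of the
function $\lambda$ for $-\cL_1$ is less than $1/(2+\mu)$. After truncating this
function, we see that the lowest Dirichlet eigenvalue $\nu$ of $-\cL_1$ on some
interval $(\lambda_-,\lambda_+)$ is less than $1/(2+\mu)$. Let $\phi>0$ be the
eigenfunction, choose $r>1$ with $r\nu<1/(2+\mu)$, and put $F_1=\phi^r$. Then
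\[
\cL_1F_1/F_1=-r\nu+\tfrac12r(r-1)(\phi'/\phi)^2 ,
\]
which tends to $+\infty$ at both ends.

Next let $\varrho=R^2-|z|^2$ and $F_2=\varrho^2$. Since $R<1$ in case (L) and
there is no first order part in case (M), we have
$\cL_2F_2\ge c|z|^2-C\varrho$. Hence
\[
\cL_2F_2/F_2\ge-C_4/R^2+cR^2/(2\varrho^2).
\]
Thus $\cL(F_1F_2)/(F_1F_2)\ge-\delta+c'$ on $\Omega$ for some $c'>0$, and this
quotient is at least $1$ outside a compact set $\Omega'\subset\Omega$. Take
$F=F_1F_2-c''$ with $c''>0$ small. On $\Omega'$ we get
$\cL F+\delta F\ge c'\min_{\Omega'}F_1F_2-\delta c''>0$. On
$\{F\ge0\}\setminus\Omega'$ we get $\cL F+\delta F\ge F_1F_2\ge c''$. The claim
is proved.

\step3 \emph{Choice of the intervals.} Choose the initial point so that
$F(\lambda_{k_0},z_{k_0})>0$. Keep a central child in $\cI_{k+1}$ exactly when
$F(\lambda_{k+1},z_{k+1})>0$. The steps have size $O(k^{-1/2})$, so they do not
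leave $\Omega$. On every retained interval $|z_k|<R$ and
$\ell_k>\lambda_-\sqrt{k/2}$. By (\ref{W}), $|W_k|\le e^{-c\sqrt k}\le b_k^2$
when $k_0$ is large. So the recursion can always be continued.

The non-central children form a proportion $O(k^{-3})$ of all children. For the
central ones $z_{k+1}=G_k^\top(\tau_k)+O(k^{-2})$. Discarding those with
$F\le0$ can only increase the sum of the values of $F$. So (\ref{generator})
and (\ref{test}) show that $\Sigma_k=\sum_{I\in\cI_k}d_kF(\lambda_I,z_I)$
satisfies $\Sigma_{k+1}\ge(1-\delta/k)\Sigma_k$ for large $k_0$. As $F$ is
bounded,
\[
|\cI_k|\ge c\,k^{-\delta}.
\]

\step4 \emph{Counting the zeros.} Let $u$ be the map of Proposition \ref{glue}.
For large $k_0$ its image is bounded and lies in the region where $P$ was not
modified; in case (L) it lies in the ball of radius $2R$. Transfer $u$ to
$\Delta$ by a M\"obius map. The zeros found on $[0,1]+ia_k\log2$ become points
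with $1-|\zeta|$ comparable to $a_k$, and $\log(1/a_k)\le Ck\log k$. So the
series $(B_\gamma)$ for $u^{-1}(V)$ is at least
\[
c\sum_{k\in S,\ k\ge k_0}k^{-\delta}(k\log k)^{-\gamma},
\]
which diverges whenever $\delta+\gamma<\frac12$.

In case (L) fix $R$ as required above. By (\ref{delta}),
$\delta=\frac12-\frac{\eps}{\sqrt2N}+O(\eps^2)<\frac12$ for small $\eps$. This
proves Theorem \ref{lower}. In case (M) take first $\eps$ large and then $R$
large. Then $\delta$ is as small as we wish, which proves Theorem \ref{sharp}.
\qed

\sub{4.4. The diagonal, hypersurfaces and the remaining theorems}

Let $V$ be the diagonal of $(X\times X,J\oplus J)$. If $u_1$ and $u_2$ are
bounded, so is $u=(u_1,u_2)$, and $u^{-1}(V)$ is their coincidence set. The
estimate of Theorem \ref{upper}(a) implies $(B_{\gamma'})$ for every
$\gamma'>\gamma$, by summation over the groups
$2^i\le\Lambda(|\zeta_j|)<2^{i+1}$. This proves Theorem \ref{pos}.

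The tangent and normal bundles of the diagonal are both identified with $TX$,
and then $A_v=\frac14N_J(v,\cdot)$. The first part of Theorem \ref{gen}
follows from Theorem \ref{lower} and Lemma \ref{lie} below. The second part is
a case of Theorem \ref{upper}(b).

Now let $V$ be a hypersurface. If some $A_v$ is non-zero at $p$, then for every
$\xi\in E_p$ a complex multiple $v'$ of $v$ satisfies $A_{v'}\xi=-\xi$, so $V$
is contracting at $p$. Theorems \ref{upper}(b) and \ref{lower} therefore give,
in every dimension:

\smallskip\noindent\emph{A $J$-complex hypersurface $V$ has the Blaschke
property at all of its points if and only if $N_J(TV,TX|_V)\subset TV$.}

\smallskip
This contains the ``only if'' part of Theorem \ref{four}. Conversely, let $n=2$
and let $J$ be non-integrable. By the Newlander--Nirenberg theorem
$N_J(p)\ne0$ at some point $p$. There $N_J(v,\xi)=\overline{\det(v,\xi)}\,e$
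with $e\ne0$. Choose $v\notin\cc e$. By \cite{NW} there is a germ of a
non-singular $J$-complex curve through $p$ tangent to $v$. For this curve
$A_v\neq0$, so it does not have the Blaschke property at $p$. Theorem
\ref{four} is proved.

\medskip\noindent{\slshape\sffamily Note.} For $n=2$ the diagonal is never
contracting, because $N_J(p)$ takes its values in a complex line. So we do not
decide whether the first part of Theorem \ref{gen} holds for generic structures
in dimension four. By Theorem \ref{sharp}, the Blaschke condition for pairs does
fail in that dimension for $J_0$.

\section{Appendix}

\sub{5.1. Proof of Lemma \ref{lin}}

Put $r(\zeta)=\im\zeta+a$ and $Q=Q_a$. By homogeneity we may replace $t^{-2}$
by $r^{-2}$. For $\eta\in H$ let $\eta^*=\bar\eta-2ia$ and
$B_\eta(\zeta)=(\eta-\eta^*)/(\zeta-\eta^*)$. This function is holomorphic near
$H$, and $B_\eta(\eta)=1$. Define
\[
Tf(\zeta)=\frac1\pi\int_H\frac{B_\eta(\zeta)^3f(\eta)}{\zeta-\eta}\,dA(\eta).
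\]
The kernel differs from the Cauchy kernel by a holomorphic function of $\zeta$.
So $\db Tf=f$, once convergence is established.

The estimate is invariant under simultaneous dilation of $\zeta$ and $a$. To
prove it at $\zeta_0$ we may therefore assume $r(\zeta_0)=m(\zeta_0)=1$. Put
$\varrho(\eta)=1+|\eta-\zeta_0|$. Then $m\le\varrho$ and $r\le\varrho$, and on
$Q(\eta)$ the function $\varrho$ stays between $\varrho(\eta)/3$ and
$3\varrho(\eta)$. Hence
\begin{equation}\label{tile}
r(\eta)^2\varrho(\eta)^{-3}\le C\int_{Q(\eta)}\varrho^{-3},
\qquad\text{while}\qquad\int_\cc\varrho^{-3}<\infty .
\end{equation}
For $\zeta\in Q(\zeta_0)$ we have
$|\zeta-\eta^*|\ge\max(1,|\zeta-\eta|)\ge c\varrho(\eta)$. Thus
$|B_\eta|+|B_\eta'|\le Cr(\eta)/\varrho(\eta)$ on $Q(\zeta_0)$.

Tile $H$ by squares $Q(\eta)$ of sides $2^ja$, $j\ge0$. The part of $f$ within
distance $\frac12$ of $Q(\zeta_0)$ has bounded $L^4$ norm. By the
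Calder\'on--Zygmund inequality its contribution to $\la Tf\ra_a(\zeta_0)$ is
bounded. Elsewhere the kernel and its $\zeta$-derivative are
$O(r^3\varrho^{-4})$. On a tile,
$\int_{Q(\eta)}|f|\le r(\eta)[f]_a(\eta)\le\varrho(\eta)/r(\eta)$. So each tile
contributes $O(r^2\varrho^{-3})$, and (\ref{tile}) gives
$\la Tf\ra_a(\zeta_0)\le C$.

It remains to add a holomorphic function $\sum_{\eta\in Z}c_\eta B_\eta^4$ that
takes the values $c-Tf$ on $Z$. If $|c_\eta|\le m(\eta)r(\eta)^{-2}$, the term
of index $\eta$ and its derivative are $O(r(\eta)^2\varrho(\eta)^{-3})$ on
$Q(\zeta_0)$. For $D>6$ the squares $Q(\eta)$, $\eta\in Z$, are disjoint. So by
(\ref{tile}) the sum satisfies the required estimate.

If $\zeta_0\in Z$, every other $\eta\in Z$ has $r(\eta)\le D^{-1/2}$ or
$\varrho(\eta)\ge D^{1/2}$. The integral of $\varrho^{-3}$ over
$\{0<r\le2D^{-1/2}\}\cup\{\varrho\ge D^{1/2}/3\}$ tends to $0$ as
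$D\to\infty$. Hence, for large $D$, the matrix
$(B_\eta(\zeta)^4)_{\zeta,\eta\in Z}$ is within $\frac12$ of the identity as an
operator for the norm $\max_Zr^2|c|/m$, whatever the weight $m$. Its inverse
provides the coefficients $c_\eta$. \qed

\sub{5.2. Generic Nijenhuis tensors}

\begin{lem}\label{lie}
Let $n\ge3$. For all $N\in\mathcal N$ outside the zero set of a non-zero real
polynomial, every orbit of the group generated by the operators
$\exp N(v,\cdot)$, $v\in\cc^n$, has $0$ in its closure.
\end{lem}

\begin{proof}
Let $\mathfrak p$ be the real span of the iterated commutators of odd length of
the operators $N(v,\cdot)$. It consists of antilinear operators, and by the
product formulas for the exponential, $\exp\mathfrak p$ lies in the closure of
the group. Every $\xi$ satisfies $A\xi=-\xi$ for some antilinear $A$. So it is
enough that $\mathfrak p$ contain all antilinear operators. This happens
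exactly when one of a family of determinants, polynomial in $N$, is non-zero.
Hence it suffices to give one example.

The space $\mathfrak p$ is invariant under conjugation by $e^{it}$, so it is a
complex subspace. With $A,B,C$ it therefore contains
\[
[[A,B],C]-i[[iA,B],C]=2(ABC+CBA).
\]
In particular it contains the odd powers of its elements.

Take distinct positive numbers $c_{jl}$, $j\ne l$, with
$c_{12}c_{23}c_{31}\ne c_{21}c_{32}c_{13}$. Define
$N(e_j,e_l)=f_{jl}:=c_{jl}e_l-c_{lj}e_j$. The vectors $f_{12},f_{23},f_{31}$
are independent, so the $f_{jl}$ span $\cc^n$. Write $f\otimes l$ for the
operator $\xi\mapsto\bar\xi_lf$. Then
\[
N(e_j,\cdot)^{2r+1}=\sum_{l\ne j}c_{jl}^{2r}\,f_{jl}\otimes l\qquad(r\ge0).
\]
By Vandermonde's determinant every $f_{jl}\otimes l$ lies in $\mathfrak p$, and
so does $f_{jl}\otimes j=-f_{lj}\otimes j$. For distinct $j,k,l$ take
$A=B=f_{jk}\otimes k$ and $C=f_{kl}\otimes l$. Then
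$ABC+CBA=-c_{jk}c_{lk}\,f_{jk}\otimes l$. Thus $f_{jk}\otimes l\in\mathfrak p$
for all $j\ne k$ and all $l$, and these operators span all antilinear ones.
\end{proof}

\end{document}
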